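\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\newcommand{\hhat}{\hat{h}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Lehmer inequality in finite characteristic]{The Lehmer inequality for almost all Drinfeld modules of finite characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
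We prove Denis' analogue of Lehmer's conjecture for a set of density one of the Drinfeld $\F_q[t]$-modules of any given rank and finite characteristic over a global function field.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $q$ is a power of a prime $p$, $A=\F_q[t]$, and $K\supset\F_q$ is a global function field. Degrees of places are taken over $\F_q$. For a place $v$ of $K$ we put $\log|c|_v=-\deg(v)v(c)$, and we let $\C_v$ be the completed algebraic closure of $K_v$. With $\tau$ the $q$-th power map, a Drinfeld module $\phi:A\to K\{\tau\}$ of rank $r$ is given by
\begin{equation}\label{E:phi}
\phi_t=\theta+g_1\tau+\dots+g_r\tau^r,\qquad g_r\ne0.
\end{equation}
It has finite characteristic if $\theta$ is algebraic over $\F_q$, and then $\pp\in A$ denotes the minimal polynomial of $\theta$.

Denis \cite{De1} attached to $\phi$ a canonical height $\hhat:K^{\alg}\to\mathbb{R}_{\ge0}$, and in \cite{De2} he proposed the analogue of Lehmer's conjecture. We quote the form given to it by Ghioca \cite{Gh1}, who allows any characteristic.

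\begin{conjecture}\label{C:Lehmer}
There is a constant $C=C(\phi,K)>0$ such that $\hhat(x)\ge C/[K(x):K]$ for every non-torsion $x\in K^{\alg}$.
\end{conjecture}

The division points of a fixed non-torsion point show that the exponent of the degree cannot be lowered. In generic characteristic the conjecture is known for points of abelian extensions \cite{DP}. It is known up to logarithmic factors in the presence of complex multiplication \cite{De1,Dem,BG}, and \cite{BG} also gives a polynomial bound in general. The nearly optimal bounds for arbitrary points rest, as in Dobrowolski's work \cite{Dob}, on an endomorphism that reduces to a Frobenius map at some place. So does Mello's recent bound for polynomials over number fields \cite{Mel}.

In finite characteristic, Ghioca \cite{Gh1} showed that the conjecture cannot be proved one place at a time, because its local version is false. He obtained the bound $C/[K(x):K]^k$, with $k$ of order $r^6$. He obtained $k=1$ when $K(x)$ is unramified above the bad places of $\phi$ \cite{Gh1}, or has boundedly many places above them \cite{Gh2}.

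We prove the conjecture in finite characteristic, with no restriction on the point, for almost every Drinfeld module.

\begin{theorem}\label{T:density}
Fix $r\ge2$, an element $\theta\in K$ algebraic over $\F_q$, and a divisor $\mathfrak d$ of $K$ of positive degree. Among the Drinfeld modules \eqref{E:phi} with $g_i\in H^0(n(q^i-1)\mathfrak d)$ for all $i$, the proportion that satisfy Conjecture \ref{C:Lehmer} is $1-O(1/n)$.
\end{theorem}

This is deduced from an explicit criterion. For a place $v$ put
$$\delta_v=\max_{1\le i\le r}\frac{\log|g_i|_v}{q^i-1}-\frac{\log|g_r|_v}{q^r-1}\ \ge\ 0 .$$
We have $\delta_v=0$ exactly when $\phi$ has potentially good reduction at $v$.

\begin{definition}
The place $v$ is \emph{simple} if $\delta_v>0$, the above maximum is attained at $i=r-1$, and $p\nmid v(g_r/g_{r-1})$.
\end{definition}

For instance, $v$ is simple if the $g_i$ are integral at $v$, $g_{r-1}$ is a unit and $g_r$ is a uniformizer.

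\begin{theorem}\label{T:main}
Let $\phi$ be a Drinfeld module over $K$ of finite characteristic and rank $r\ge2$ such that
\begin{equation}\label{E:hyp}
\sum_{v\text{ simple}}\delta_v\ >\ q^r\sum_{v\text{ not simple}}\delta_v .
\end{equation}
Then Conjecture \ref{C:Lehmer} holds for $\phi$.
\end{theorem}

These modules have no complex multiplication and need not have a supersingular place (Example \ref{E:example}), so in general no endomorphism lifts a Frobenius map. We do not settle Conjecture \ref{C:Lehmer} for the modules that fail \eqref{E:hyp}, nor in generic characteristic.

The idea is to carry a point of small height to a supersingular module. We deform the coefficients of $\phi_t$. Since $\phi_{\pp^n}$ is very inseparable, the point $\phi_{\pp^n}(x)$ follows the deformation canonically to order $q^n$; this is Drinfeld's rigidity argument (see \cite{Kat}). In Section 2 we show that at a simple place a point can follow a large deformation without changing its local height. Condition \eqref{E:hyp} then plays the role of an ample normal bundle in the algebraization theorems of Hartshorne \cite{Har}, Bost \cite{Bos} and Bogomolov--McQuillan \cite{BM}. In Section 3 we deduce that a multiple of a separable point violating the Lehmer inequality extends algebraically, with small height, along a line joining $\phi$ to a supersingular module. On that line Dobrowolski's congruence is available, and it forces the point to be torsion. A descent reduces inseparable points to separable ones.

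\section{Heights and deformations of Drinfeld modules}

We begin with some local facts. Let $\Omega\supset\F_q$ be an algebraically closed field with a nontrivial absolute value. Let $f=\sum_{i=0}^ra_i\tau^i\in\Omega\{\tau\}$ with $a_r=1$ and $|a_0|\le1$, and write $f^n$ for its iterates. Put
$$\delta=\max_{1\le i\le r}\frac{\log|a_i|}{q^i-1},\qquad \D=\{z:\log|z|\le-\delta\},\qquad G(z)=\lim_{n\to\infty}\frac{\log^+|f^n(z)|}{q^{rn}}.$$
As usual (see \cite{Poo}), $G-\log^+|\cdot|$ is bounded, $G\circ f=q^rG$, and $G(y\pm z)\le\max\{G(y),G(z)\}$. The first two properties characterize $G$.

If $k=\sum_jk_jq^{rj}$ is the expansion of $k\ge0$ in base $q^r$, let
$$B_k(Y)=\prod_jf^j(Y)^{k_j},\qquad \ell(k)=\sum_jk_j=O(\log(k+2)).$$
The polynomial $B_k$ is monic of degree $k$. The same basis is used in \cite{Mel}.

\begin{lemma}\label{L:local}
\textup{(a)} For all $z$ we have $\log|B_k(z)|\le\delta\ell(k)+kG(z)$.

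\textup{(b)} We have $f(\D)=\D$, and $\D$ is the largest disc around $0$ on which $G$ vanishes. In particular $G$ is constant on the cosets of $\D$.

\textup{(c)} If $\log|s_i|\le-q^r\delta$ for $1\le i<r$, then $f_1=f+\sum_is_i\tau^i$ has the same $\delta$ and the same $G$ as $f$.
\end{lemma}

\begin{proof}
If $\log|z|>\delta$, then $|a_iz^{q^i}|\le|z|^{2q^i-1}<|z|^{q^r}$ for $i<r$, and so $G(z)=\log|z|$. Hence $\log|z|\le\delta+G(z)$ for every $z$. Applying this to each $f^j(z)$ gives (a).

The polynomial $f$ maps the disc around $0$ of radius $\rho$ onto the one of radius $\max_i|a_i|\rho^{q^i}$. For $\rho=e^{-\delta}$ this equals $e^{-\delta}$. For $\rho=e^{-\delta+c}$ with $c>0$ it is at least $e^{-\delta+qc}$. This gives (b).

In (c), $\delta$ is unchanged because $|s_i|\le1$. If $\log|z|\le\delta$, then $f_1(z)-f(z)\in\D$. Otherwise $|f_1(z)|=|z|^{q^r}$. In both cases $G(f_1(z))=q^rG(z)$, which proves (c).
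\end{proof}

For a nonzero polynomial $P=c\prod_j(Y-y_j)$ we put $m(P)=\log|c|+\sum_jG(y_j)$. If $\delta=0$, this is the logarithm of the Gauss norm of $P$. Fix $w$ with $\log|w|>\delta$, and let $\E_n$ denote the average over the $q^{rn}$ roots $z$ of $f^n(z)=w$, counted with multiplicity.

\begin{lemma}\label{L:mahler}
For large $n$, none of the discs $z+\D$ with $f^n(z)=w$ contains a root of $P$. Moreover $m(P)=\lim_n\E_n\log|P(z)|$. In particular, if $\log|P(z)|\le b+kG(z)$ for all $z$, then $m(P)\le b$.
\end{lemma}

\begin{proof}
On these discs $G$ takes the value $q^{-rn}G(w)$, which is positive and tends to $0$. For large $n$ it differs from every $G(y_j)$. Also, for any $y$,
$$\E_n\log|z-y|=q^{-rn}\log|f^n(y)-w|.$$
If $G(y)=0$, then $|f^n(y)-w|=|w|$. If $G(y)>0$, then $\log|f^n(y)-w|=q^{rn}G(y)$ for large $n$. So the limit is $G(y)$ in both cases.
\end{proof}

The next lemma is a version of Baker's inequality \cite{Bak}. Because $\D$ has positive radius, the error term has no logarithmic factor.

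\begin{lemma}\label{L:energy}
If $y_1,\dots,y_k$ are distinct, then $\sum_{i\ne j}\log|y_i-y_j|\le2k\sum_iG(y_i)+\delta k$.
\end{lemma}

\begin{proof}
Let $\langle y,z\rangle=\max\{\log|y-z|,-\delta\}$. On a bounded set, $\langle y,z\rangle$ is a constant $c$ minus the integral over $-\delta\le s\le c$ of the indicator function of the equivalence relation $\log|y-z|\le s$. Hence this kernel is negative semidefinite on finitely supported measures of total mass zero. Therefore
$$\sum_{i,j}\langle y_i,y_j\rangle\le2k\sum_i\E_n\langle y_i,z\rangle-k^2\,\E_n\E_n\langle z,z'\rangle .$$
By Lemma \ref{L:mahler}, $\E_n\langle y_i,z\rangle\to G(y_i)$. For a fixed root $z$ of $f^n-w$, the sum of $\langle z,z'\rangle$ over all roots $z'$ is $\log\sup_{z+\D}|f^n-w|=-\delta$. So the last term tends to $0$. The terms with $i=j$ contribute $-\delta k$ on the left.
\end{proof}

From now on, until the proof of Theorem \ref{T:main} is complete, $\phi$ satisfies its hypotheses. Conjugating $\phi$ and passing to a finite separable tamely ramified extension of $K$ preserve \eqref{E:hyp}, and they affect only the constant in the conclusion. So we may assume that
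$$f=\phi_t=\theta+a_1\tau+\dots+a_{r-1}\tau^{r-1}+\tau^r .$$

After extending the constants, we may also assume that there is a monic Drinfeld module $\phi^0_t=\theta+\sum_{i=1}^ra_i^0\tau^i$ over the constant field of $K$ with
\begin{equation}\label{E:ss}
\phi^0_\pp=\tau^{r\deg\pp}.
\end{equation}
The existence of such a supersingular module is well known, and we recall the reason. For the module \eqref{E:phi}, the coefficients of $\tau^{j\deg\pp}$ in $\phi_\pp$, for $1\le j<r$, are $r-1$ weighted homogeneous polynomials in $g_1,\dots,g_r$. They have a nontrivial common zero over $\F_q^{\alg}$. This zero defines a Drinfeld module of rank at most $r$ and height at least $r$ (see \cite[\S4.5]{Goss}), and we take a monic conjugate of it.

For each place $v$ we apply the above to $f$ over $\C_v$, and write $G_v$, $\D_v$, $m_v$. The invariant $\delta$ is the number $\delta_v$ of the introduction; in the notation of \cite{Gh1} it is $\deg(v)N_v$. Put $\delta(\phi)=\sum_v\delta_v$. If $x$ has minimal polynomial $P$ over $K$, then
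\begin{equation}\label{E:height}
[K(x):K]\,\hhat(x)=\sum_vm_v(P).
\end{equation}
We have $G_v\circ\phi_a=\deg(\phi_a)G_v$ for nonzero $a\in A$. Here and below, the degree of an additive polynomial is its degree in $Y$.

We will use Tate uniformization in the following form (\cite[\S7]{Dri}, \cite[\S6.2]{Pap}). Let $b_1,\dots,b_{r-1},u\in\C_v$ with $|b_i|\le1=|b_{r-1}|$ and $0<|u|<1$. Put
$$\psi_t=\theta+\sum_{i=1}^{r-1}b_i\tau^i,\qquad\Lambda=\{\psi_a(1/u):a\in A\},\qquad e_\Lambda(Z)=Z\prod_{0\ne\omega\in\Lambda}(1-Z/\omega).$$
There is a unique $T=\theta+\sum_{i=1}^rT_i(b,u)\tau^i$ with $T\circ e_\Lambda=e_\Lambda\circ\psi_t$. Every Drinfeld module of rank $r$ over $K_v^{\alg}$ with integral coefficients and reduction of rank $r-1$ arises in this way, with $b_i,u\in K_v^{\alg}$. Its endomorphisms correspond to the endomorphisms of $\psi$ that preserve $\Lambda$.

The coefficients of $e_\Lambda$, and hence the $T_i$, are universal series in $\F_q(\theta)[b_1,\dots,b_{r-1}^{\pm1}][[u]]$. We have $e_\Lambda(Z)\equiv Z-u^{q-1}Z^q\pmod{u^q}$. Comparing coefficients gives
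\begin{equation}\label{E:tate}
T_i\equiv b_i\pmod u\quad(i<r),\qquad T_r\equiv-b_{r-1}^qu^{q-1}\pmod{u^q}.
\end{equation}

By \eqref{E:hyp} there is a simple place, and there the above applies to a conjugate of $\phi$. An endomorphism of $\psi$ preserving $\Lambda\simeq A$ agrees with some $\psi_a$ on the infinite set $\Lambda$. Hence $\End(\phi)=A$. As $A$ is integrally closed, the same holds for every module isogenous to $\phi$.

Let $\phi[\pp^n]$ and $\phi[\pp^\infty]$ denote the usual groups of torsion points in $K^{\alg}$. Call $\xi\in\phi[\pp^\infty]$ a \emph{vanishing point} if $\log|\xi|_v<-\delta_v$ for some $v$ and some $K$-embedding of $K^{\alg}$ in $\C_v$. The proof of the next lemma follows Tate's finiteness argument \cite{Tat}.

\begin{lemma}\label{L:isog}
\textup{(a)} The group $\phi[\pp^\infty]\cap K^{\sep}$ is finite.

\textup{(b)} The group generated by the vanishing points contains $\phi[\pp]$.
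\end{lemma}

\begin{proof}
Let $e:\phi'\to\phi''$ be a monic isogeny over $K$ between monic Drinfeld modules. Then $G_v''\circ e=\deg(e)G_v'$. By Lemma \ref{L:local}(b), $e$ maps $\D_v'$ onto $\D_v''$, and likewise for the open discs of the same radii. Suppose that $e$ is separable, with linear coefficient $c$. Then $-\delta_v''\ge\log|c|_v-\delta_v'$, with equality if $e$ has no nonzero root in the open disc. By the product formula,
\begin{equation}\label{E:isog}
\delta(\phi'')\le\delta(\phi'),
\end{equation}
with equality if $e$ has no such root at any place.

Now let $e_n:\phi\to\phi^{(n)}$ be monic isogenies over $K$ of strictly increasing degrees. Assume that $e_n$ is a right factor of both $e_{n+1}$ and $\phi_{\pp^n}$, and that $\delta(\phi^{(n)})\le\delta(\phi)$. We claim that $\phi_\pp$ is a right factor of some $e_n$. The coefficients of the monic polynomials $\phi^{(n)}_t$ have bounded Weil height, so $\phi^{(k)}=\phi^{(n)}$ for some $k<n$. Then $e_n$ is $e_k$ followed by an endomorphism of $\phi^{(k)}$. Thus $e_n=e_k\phi_a$ with $a\in A$ non-constant. Since $e_n$ is a factor of $\phi_{\pp^n}$, the only prime dividing $a$ is $\pp$. This proves the claim.

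In each part, let $W$ be the group in question and $W_n=W\cap\phi[\pp^n]$. These are Galois-stable $A$-modules, so the quotients used below exist (see \cite[\S4.7]{Goss}).

If $W$ were infinite in (a), the claim would apply, by \eqref{E:isog}, to $e_n=\prod_{\xi\in W_n}(Y-\xi)$. This is impossible, since these $e_n$ are separable.

For (b), let $q^h$ be the inseparable degree of $\phi_\pp$ and put $e_n=\prod_{\xi\in W_n}(Y-\xi)^{q^{hn}}$. This lies in $K\{\tau\}$, because each $\xi^{q^{hn}}$ is separable over $K$. We have $\phi_{\pp^n}=e_n'e_n$, with $e_n':\phi^{(n)}\to\phi$ monic and separable. A root of $e_n'$ in the open disc of $\phi^{(n)}$ at $v$ is of the form $e_n(\xi)$ with $\log|\xi|_v<-\delta_v$. Then $\xi\in W_n$, so the root is $0$. Thus $\delta(\phi^{(n)})=\delta(\phi)$, and the claim gives $\phi[\pp]\subset W$.
\end{proof}

We now deform $\phi$. Let $\bs=(s_1,\dots,s_{r-1})$ be variables, and let $\Phi$ be the Drinfeld module over $K[\bs]$ with
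$$\Phi_t=f+s_1\tau+\dots+s_{r-1}\tau^{r-1}.$$
Put $\log R_v=\vartheta\delta_v$ if $v$ is simple, and $\log R_v=-q^r\delta_v$ otherwise. By \eqref{E:hyp} we can fix the rational number $0<\vartheta<1$ so that
\begin{equation}\label{E:gamma}
\gamma:=\sum_v\log R_v>0 .
\end{equation}
Let $\mathcal T_v\subset\C_v[[\bs]]$ be the ring of series that converge on the polydisc $\max_i|s_i|\le R_v$.

The following lemma is the main local step. At a simple place we let the elements of $K$ move with $\bs$, by a change of uniformizer.

\begin{lemma}\label{L:move}
Let $v$ be a place and $x\in K_v^{\alg}$. There are $\tilde x\in\mathcal T_v$ and a ring homomorphism $\iota:K\to\mathcal T_v$ fixing the constants, with $\tilde x(0)=x$ and $\iota(c)(0)=c$ for $c\in K$, such that the following hold at every point of the polydisc.

\textup{(a)} We have $|\iota(c)|=|c|_v$ for all $c\in K$.

\textup{(b)} The polynomial $\tilde f=\iota(f)+\sum_is_i\tau^i$ has invariant $\delta_v$, and its function $G$ takes the value $G_v(x)$ at $\tilde x$.
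\end{lemma}

\begin{proof}
If $v$ is not simple, take $\tilde x=x$ and let $\iota$ be the inclusion; then Lemma \ref{L:local}(c) applies.

Let $v$ be simple, and let $\mathcal O\supset\mathfrak m$ be the valuation ring of $\C_v$ and its maximal ideal. Choose $\varrho\in K_v^{\alg}$ with $\log|\varrho|=-\delta_v$. Then $\varrho^{-1}f\varrho=T(b,u)$ for some $b$ and $u$ as above, and $x=\varrho\,e_\Lambda(z)$ for some $z\in K_v^{\alg}$. Write $\|y\|=\log^+|y|$, so that $\|\psi_a(y)\|=\deg(\psi_a)\|y\|$ for $a\ne0$.

\emph{Step 1: a reduced pair of generators.} The $A$-module generated by $z$ and $1/u$ under $\psi$ lies in a discretely valued field. So it has a pair of generators $w_1,w_2$ with $\|w_1\|+\|w_2\|$ minimal. For all $c_1,c_2\in A$ we then have
\begin{equation}\label{E:reduced}
\|\psi_{c_1}(w_1)+\psi_{c_2}(w_2)\|=\max\{\|\psi_{c_1}(w_1)\|,\|\psi_{c_2}(w_2)\|\}.
\end{equation}
Otherwise the two numbers on the right are equal and positive. Say $\deg c_1\ge\deg c_2$, and let $c$ be the quotient of $c_1$ by $c_2$ in Euclidean division. Then $\|w_2+\psi_c(w_1)\|<\|w_2\|$, contrary to minimality.

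\emph{Step 2: varying $\psi$.} Let $\beta=(\beta_1,\dots,\beta_{r-2},0)$, and let $\psi'$ be the Drinfeld module with coefficients $b+\beta$. To an expression $y=\psi_{c_1}(w_1)+\psi_{c_2}(w_2)$ we associate $y'=\psi'_{c_1}(w_1)+\psi'_{c_2}(w_2)$. Then $y'-y$ is a polynomial in $\beta$ without constant term. The polynomials $\psi_c$ and $\psi'_c$ have the same leading term. So by \eqref{E:reduced} the coefficients of $y'-y$ lie in $\mathcal O$ if $|y|\le1$, and in $y\mathfrak m$ if $|y|>1$. In particular $\|y'\|=\|y\|$ whenever all $\beta_i\in\mathfrak m$.

Fix expressions for $z$ and $1/u$, and use them to define $z'$ and $1/u'$. Then
\begin{equation}\label{E:u}
u'/u\in1+\mathfrak m[[\beta]].
\end{equation}
Let $\Lambda'$ and $T'=T(b+\beta,u')$ be attached to $\psi'$ and $u'$. The map $e_\Lambda$ is an isometry on the unit disc. Taking its supremum on the unit disc around $y$ gives
$$\|e_\Lambda(y)\|=\|y\|+\sum_{0\ne\omega\in\Lambda}\bigl(\|y-\omega\|-\|\omega\|\bigr),$$
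and likewise for $\Lambda'$. We apply this to $\psi_{t^n}(z)$ and $\psi'_{t^n}(z')$. When all $\beta_i\in\mathfrak m$ the two sums agree term by term, so
\begin{equation}\label{E:same}
\|T'^n(e_{\Lambda'}(z'))\|=\|T^n(e_\Lambda(z))\|\qquad\text{for all }n\ge0.
\end{equation}

\emph{Step 3: matching the two deformations.} Write $K_v=\F_v((\pi))$, and let $\iota$ be the substitution $\pi\mapsto\pi(1+\nu)$. Then $\iota(c)\in c(1+\nu\mathcal O[[\nu]])$ for $c\in K_v$. Put $\varrho'=\varrho(1+\zeta)$ and $\mu_i=\varrho^{q^i-1}s_i$. The identity $\varrho'^{-1}\tilde f\varrho'=T'$ amounts to the $r$ equations
\begin{align*}
(1+\zeta)^{q^r-1}-T_r(b+\beta,u')/T_r(b,u)&=0,\\
(1+\zeta)^{q^i-1}\bigl(\varrho^{q^i-1}\iota(a_i)+\mu_i\bigr)-T_i(b+\beta,u')&=0\qquad(i=r-1,\dots,1).
\end{align*}
Their left sides lie in $\mathcal O[[\zeta,\nu,\beta,\mu]]$ and vanish at the origin.

Reduce modulo $\mathfrak m$. By \eqref{E:tate} and \eqref{E:u}, the quotient in the first equation becomes $1$, and $T_i(b+\beta,u')$ becomes $b_i+\beta_i$. Also $\varrho^{q^{r-1}-1}\iota(a_{r-1})$ becomes $b_{r-1}(1+\nu)^{v(a_{r-1})}$. Hence the Jacobian matrix at the origin with respect to $\zeta,\nu,\beta_{r-2},\dots,\beta_1$ is triangular modulo $\mathfrak m$, with diagonal
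$$-1,\quad v(a_{r-1})b_{r-1},\quad-1,\ \dots,\ -1 .$$
It is invertible over $\mathcal O$, because $p\nmid v(a_{r-1})$.

By the formal implicit function theorem, the equations have a solution $\zeta,\nu,\beta_i\in\mathcal O[[\mu]]$ without constant terms. On the polydisc we have $|\mu_i|\le e^{(\vartheta-1)\delta_v}<1$. So these series lie in $\mathcal T_v$ and take values in $\mathfrak m$. This defines $\iota$ and proves (a).

Put $\tilde x=\varrho'e_{\Lambda'}(z')$. The product defining it converges uniformly on the polydisc, so $\tilde x\in\mathcal T_v$. Since $T'$ has integral coefficients and reduction of rank $r-1$, and $|\varrho'|=|\varrho|$, the invariant of $\tilde f$ is $\delta_v$. Finally $\tilde f^n(\tilde x)=\varrho'T'^n(e_{\Lambda'}(z'))$, so the rest of (b) follows from \eqref{E:same}.
\end{proof}

\section{The Lehmer inequality}

We first fix some constants, which depend only on $\phi$ and $K$. Let $n_0$ be the order of the group in Lemma \ref{L:isog}(a). Choose a place $v_0$ and put
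$$C_0=\deg(v_0)+\sum_v\max_i\log^+|a_i|_v .$$
Choose $l\ge1$ such that $D=\deg\phi_{\pp^l}$ is a power of the cardinality of the constant field of $K$. Then choose $\eta>0$ with
\begin{equation}\label{E:eta}
4C_0\eta<1,\qquad30D^4\eta<1 .
\end{equation}
Let $M$ be a large integer. It is specified in the proof of Lemma \ref{L:aux}, independently of the choices that follow. Put $\kappa=2n_0M(17+2q^r)$, and choose $n$ so that $Q=q^n\ge2\kappa n_0M+6$.

In Lemmas \ref{L:aux}--\ref{L:torsion} we fix a point $x$ such that
\begin{equation}\label{E:small}
x\in K^{\sep},\qquad d=[K(x):K],\qquad d\,\hhat(x)\le\frac1{M\deg\phi_{\pp^n}} .
\end{equation}
Our aim is to show that $x$ is torsion. Let $E=K(x)$ and $\xi=\Phi_{\pp^n}(x)\in E[\bs]$. The integer $L$ is taken large after $x$ has been fixed, and $o(L)$ refers to $L\to\infty$. The polynomials $B_k\in K[\bs][Y]$ are formed with $\Phi_t$.

For $F\in K[\bs][Y]$ we write
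$$F(\xi+Z,\bs)=\sum_{i,\alpha}F_{i\alpha}Z^i\bs^\alpha,\qquad F_{i\alpha}\in E,$$
and we give the term of index $(i,\alpha)$ the weight $(Q-1)i+|\alpha|$.

\begin{lemma}\label{L:aux}
There is a nonzero polynomial
\begin{equation}\label{E:F}
F=\sum_{k<MdL}\ \sum_{|\alpha|\le\eta L}c_{k\alpha}\bs^\alpha B_k,\qquad c_{k\alpha}\in H^0(\lfloor\eta L\rfloor v_0),
\end{equation}
such that $F_{i\alpha}=0$ whenever $(i,\alpha)$ has weight less than $(Q-1)L$.
\end{lemma}

\begin{proof}
Let $F$ be any polynomial of the form \eqref{E:F}. Suppose that its terms of weight less than $j$ vanish, and let $(i,\alpha)$ have weight $j$. We claim that for each place $v$ and each $K$-embedding $E\subset\C_v$,
\begin{equation}\label{E:cauchy}
\log|F_{i\alpha}|\le h_v+MdL\deg(\phi_{\pp^n})G_v(x)+i\delta_v-|\alpha|\log R_v .
\end{equation}
Here $h_v=\eta L\log^+R_v+\delta_v\max_{k<MdL}\ell(k)$, with $\eta L\deg(v_0)$ added if $v=v_0$.

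Take $\iota$ and $\tilde x$ from Lemma \ref{L:move}. As $E/K$ is separable, Hensel's lemma extends $\iota$ to a homomorphism $E\to\C_v[[\bs]]$ with $\iota(c)(0)=c$ for $c\in E$. We let $\iota$ act on polynomials through their coefficients, and put $\tilde\xi=\iota(\Phi_{\pp^n})(\tilde x)\in\mathcal T_v$. Since $\pp(\theta)=0$, the additive polynomial $\Phi_{\pp^n}$ is a polynomial in $Y^Q$. Therefore
$$\tilde\xi-\iota(\xi)=\iota(\Phi_{\pp^n})(\tilde x-\iota(x))\in(\bs)^Q .$$
This difference has larger weight than $Z$. Hence the coefficient of $Z^i\bs^\alpha$ in
$$\iota(F)(\tilde\xi+Z,\bs)=\sum_{i',\alpha'}\iota(F_{i'\alpha'})\bigl(Z+\tilde\xi-\iota(\xi)\bigr)^{i'}\bs^{\alpha'}$$
is $F_{i\alpha}$.

The left side belongs to $\mathcal T_v[Z]$. For $\bs$ in the polydisc and $Z\in\D_v$, the function $G$ of $\tilde f$ takes the value $\deg(\phi_{\pp^n})G_v(x)$ at $\tilde\xi+Z$. By Lemmas \ref{L:local}(a) and \ref{L:move}, the logarithm of the absolute value of the left side is there at most $h_v+MdL\deg(\phi_{\pp^n})G_v(x)$. Now \eqref{E:cauchy} is Cauchy's inequality.

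Suppose that $j<(Q-1)L$, so that $i<L$. Sum the right sides of \eqref{E:cauchy} over all places and all $d$ embeddings. By \eqref{E:height}, \eqref{E:gamma} and \eqref{E:small}, for large $L$ the sum is at most
$$d\,(C_1L-\gamma|\alpha|),\qquad\text{where }C_1=\deg(v_0)+2\delta(\phi)+2 .$$
Thus $F_{i\alpha}$ lies in a Riemann--Roch space of $E$ that does not depend on $F$, attached to a divisor of at most this degree. This space is zero if $|\alpha|>C_1L/\gamma$. Otherwise its dimension over $\F_q$ is $O(dL)$.

There are $O(L^r)$ indices with $i<L$ and $|\alpha|\le C_1L/\gamma$. Imposing the vanishing conditions one weight at a time, we see that together they define an $\F_q$-subspace of codimension at most $C_2dL^{r+1}$. Here $C_2$ is independent of $M$, $n$ and $x$.

On the other hand, for large $L$ the polynomials \eqref{E:F} form a space of dimension at least $M\eta^rdL^{r+1}/(2(r-1)!)$. So it suffices to take $M>2(r-1)!\,C_2\eta^{-r}$.
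\end{proof}

Next we restrict to the line joining $\phi$ to $\phi^0$. Let $\chi$ be the Drinfeld module over $K[\lambda]$ with
$$\chi_t=(1-\lambda)\phi_t+\lambda\phi^0_t .$$
It is obtained from $\Phi$ by putting $s_i=\lambda(a_i^0-a_i)$. Let $B_k^\chi$ and $\xi^\chi$ be the corresponding specializations of $B_k$ and $\xi$. For $\rho\ge0$, let $\ord_\rho$ be the monomial valuation on $E[\lambda,Y]$ in which $\lambda$ has weight $1$ and $Y-\xi^\chi$ has weight $\rho$. For a polynomial over $K$ we write $|\cdot|_v$ for the Gauss norm.

\begin{lemma}\label{L:line}
There is a nonzero $H=\sum_{k<MdL}c_k(\lambda)B_k^\chi$, with $c_k\in K[\lambda]$, such that
$$\deg c_k\le\eta L,\qquad\sum_v\max_k\log^+|c_k|_v\le C_0\eta L,\qquad\ord_{Q-1}H\ge(Q-2)L .$$
\end{lemma}

\begin{proof}
The coefficient $a_{r-1}$ has a pole, so $a_{r-1}\ne a^0_{r-1}$. Hence $s_i=\lambda(a_i^0-a_i)+s_i'$, with $s_{r-1}'=0$, is an invertible linear change of variables. Among the monomials in $s_1',\dots,s_{r-2}'$ that occur in some $\sum_\alpha c_{k\alpha}\bs^\alpha$, take one of least degree, and let $c_k(\lambda)$ be its coefficient there. The first two bounds are clear.

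By minimality of the degree, $H(\xi^\chi+Z,\lambda)$ is the coefficient of the same monomial in $F(\xi+Z,\bs)$. The monomial has degree at most $L$, and this gives the third bound.
\end{proof}

We now work over $K^{\alg}(\lambda)$, with its places $z\in K^{\alg}\cup\{\infty\}$ and absolute values $\log|\cdot|_z=-\ord_{\lambda=z}$. Let $G_z$ and $m_z$ be attached to $\chi_t$. Its invariant $\delta$ is $0$ at finite $z$, and it is at most $1$ at $\infty$. For a monic $\Pi\in K(\lambda)[Y]$ put $h(\Pi)=\sum_zm_z(\Pi)\ge0$.

The following zero estimate finds a factor of large multiplicity by differentiating, a method familiar from \cite{EKL}.

\begin{lemma}\label{L:zero}
The polynomial $H$ has a monic, irreducible and separable factor $\Pi\in K[\lambda][Y]$ of multiplicity greater than $L/4$, such that $h(\Pi)\le5\eta$ and $\Pi(\phi_{\pp^n}(x),0)=0$.
\end{lemma}

\begin{proof}
Write $H=c(\lambda)\prod\Pi^{\mu(\Pi)}$, with the $\Pi$ distinct, monic and irreducible over $K(\lambda)$. We have $m_z(H)\le0$ for finite $z$. By Lemma \ref{L:local}(a),
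\begin{equation}\label{E:Hinf}
\log|H(y)|_\infty\le\eta L+o(L)+MdL\,G_\infty(y)\qquad\text{for all }y.
\end{equation}
So Lemma \ref{L:mahler} and the product formula give
\begin{equation}\label{E:sumh}
\sum_\Pi\mu(\Pi)h(\Pi)\le\eta L+o(L).
\end{equation}

\emph{Step 1: many roots of $H$ are close to $\xi^\chi$.} For $\rho>0$ let $N(\rho)$ be the number of roots $y$ of $H$, with multiplicity, in the disc $\ord_{\lambda=0}(y-\xi^\chi)\ge\rho$. Then
$$\ord_\rho H=\ord_0H+\int_0^\rho N(s)\,ds .$$
Here $\ord_0H$ is the exponent of the largest power of $\lambda$ dividing all the $c_k$, so $0\le\ord_0H\le L$.

Two conjugates of $x$ with the same image under $\phi_{\pp^n}$ differ by a separable $\pp$-power torsion point. Hence at least $d/n_0$ conjugates of $\xi^\chi$ over $K$ have distinct constant terms. The corresponding discs are disjoint, and each contains $N(\rho)$ roots. Therefore $N(\rho)\le n_0ML$. With $N=N(\kappa)$ we get
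$$(Q-3)L\le\int_0^{Q-1}N(s)\,ds\le\kappa n_0ML+QN .$$
By the choice of $Q$, this gives $N\ge L/2$.

Let $\nu(\Pi)$ be the number of roots of $\Pi$, with multiplicity, in the disc $\ord_{\lambda=0}(y-\xi^\chi)\ge\kappa$. Thus $\sum_\Pi\mu(\Pi)\nu(\Pi)=N$.

\emph{Step 2: derivatives of $H$.} Let $b$ be a separating element of $K$. For one of the three variables $b,\lambda,Y$, consider the Taylor homomorphism that adds an indeterminate $\sigma$ to that variable and fixes the other two and the constants. Let $\partial^{(\mu)}$ be the coefficient of $\sigma^\mu$ in it. These operators preserve $K[\lambda,Y]$ and do not raise the degree in $Y$. They extend to $E[\lambda,Y]$, since $E/K$ is separable. If we give $\sigma$ the weight $\kappa$, the Taylor homomorphism does not decrease $\ord_\kappa$. Hence
\begin{equation}\label{E:der0}
\ord_\kappa\partial^{(\mu)}H\ge\ord_\kappa H-\kappa\mu\ge\kappa(N-\mu).
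\end{equation}

At the place $\infty$, extend the absolute value by the Gauss norm with $\log|\sigma|=-q^r-1$. The Taylor homomorphism changes the coefficients of $\chi_t$ by elements of absolute value at most $e^{-q^r}$, and it keeps $\log|c_k|_\infty\le\eta L$. By Lemma \ref{L:local}(b) and (c), the bound \eqref{E:Hinf} also holds for the image of $H$. Therefore
\begin{equation}\label{E:derinf}
\log|\partial^{(\mu)}H(y)|_\infty\le2L+MdL\,G_\infty(y)+(q^r+1)\mu .
\end{equation}

\emph{Step 3: a factor of large multiplicity.} Suppose that $\mu(\Pi)\le N/2$ for every $\Pi$ with $\nu(\Pi)\ge1$. Fix such a $\Pi$ and let $\mu=\mu(\Pi)$. As $\Pi$ is not a $p$-th power, one of its three first derivatives $\partial^{(1)}\Pi$ is nonzero. This derivative has smaller degree than $\Pi$, so it is prime to $\Pi$. For the same variable,
$$\partial^{(\mu)}H\equiv(\partial^{(1)}\Pi)^\mu H/\Pi^\mu\not\equiv0\pmod\Pi .$$
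So the product of $\partial^{(\mu)}H(y)$ over the roots $y$ of $\Pi$ is a nonzero element of $K(\lambda)$, and we apply the product formula to it.

At a finite place we have $\log|\partial^{(\mu)}H(y)|_z\le MdL\,G_z(y)$. At $z=0$, by \eqref{E:der0} and its conjugates, at least $\nu(\Pi)d/n_0$ of the roots satisfy the stronger bound $\log|\partial^{(\mu)}H(y)|_0\le-\kappa N/2$. Together with \eqref{E:derinf}, this gives
$$\frac{\kappa N}2\cdot\frac{\nu(\Pi)d}{n_0}\le MdL\,h(\Pi)+(2L+q^rN)\deg\Pi .$$
Multiply by $\mu(\Pi)$ and sum over these $\Pi$. Using \eqref{E:sumh} and $L\le2N$, we find
$$\frac{\kappa N^2d}{2n_0}\le MdL(4L+q^rN)\le MdN^2(16+2q^r).$$
This contradicts the choice of $\kappa$.

Hence some $\Pi$ has $\nu(\Pi)\ge1$ and $\mu(\Pi)>N/2\ge L/4$. Since $\mu(\Pi)\nu(\Pi)\le N$, we have $\nu(\Pi)=1$. So $\Pi$ has a simple root and is separable. By \eqref{E:sumh}, $h(\Pi)\le5\eta<1$. For finite $z$ the number $m_z(\Pi)$ is a non-negative integer, so it is $0$. Thus $\Pi\in K[\lambda][Y]$. Its root close to $\xi^\chi$ reduces to $\phi_{\pp^n}(x)$ at $\lambda=0$.
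\end{proof}

\begin{lemma}\label{L:torsion}
Every $x$ satisfying \eqref{E:small} is torsion.
\end{lemma}

\begin{proof}
Let $\Pi$ be as in Lemma \ref{L:zero}, with multiplicity $\mu>L/4$. A bar denotes specialization at $\lambda=1$.

We first show that $\bar\Pi$ has constant coefficients. Divide $H$ by the largest possible power of $\lambda-1$ and put $\lambda=1$. We get a nonzero $H_1\in K[Y]$ divisible by $\bar\Pi^\mu$. It is a combination of the polynomials $\bar B_k^\chi$, which have constant coefficients, and the coefficients of this combination are Taylor coefficients of the $c_k$ at $1$. By Gauss's lemma and the product formula,
$$\mu\sum_v\log|\bar\Pi|_v\le\sum_v\log|H_1|_v\le C_0\eta L .$$
By \eqref{E:eta}, the non-negative integers $\log|\bar\Pi|_v$ all vanish, as required.

Let $g=\chi_{\pp^l}$, so that $\bar g=Y^D$ by \eqref{E:ss}. Let $y$ be a root of $\Pi$. For $j=0,1,2$ let $\Pi_j\in K[\lambda][Y]$ be the minimal polynomial of $g^j(y)$ over $K(\lambda)$, and let $d_j$ be its degree. These polynomials are separable, $d_2\mid d_1\mid d_0$, and $d_0\le D^2d_2$.

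The roots of $\Pi_j^{d_0/d_j}$ are the images under $g^j$ of the roots of $\Pi$. Raising to the power $D$ permutes the roots of $\bar\Pi$ and preserves their multiplicities. Hence $\bar\Pi_j^{d_0/d_j}=\bar\Pi$, and so
\begin{equation}\label{E:congr}
\bar\Pi_i=\bar\Pi_j^{\,d_i/d_j}\qquad(i<j).
\end{equation}

Suppose that the three $\Pi_j$ are distinct. Let $\Delta\in K[\lambda]$ be the discriminant of their product, which is nonzero, and put $k=d_0+d_1+d_2$. By \eqref{E:congr}, each of the three resultants vanishes to order at least $d_2$ at $\lambda=1$. Each $\bar\Pi_j$ has at most $d_2$ distinct roots, so the discriminant of $\Pi_j$ vanishes there to order at least $d_j-d_2$. Therefore
$$\deg\Delta\ge\ord_{\lambda=1}\Delta\ge(k-3d_2)+6d_2=k+3d_2 .$$

On the other hand, the sum of $G_\infty$ over the $k$ roots is at most $3D^2h(\Pi)\le15D^2\eta$, and $k\le3D^2d_2$. Lemma \ref{L:energy} at $\infty$ gives
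$$\deg\Delta\le90D^4\eta\,d_2+k .$$
This contradicts \eqref{E:eta}.

So $\Pi_i=\Pi_j$ for some $i<j$, and $\Pi_i$ divides $\Pi_i\circ g^{j-i}$. Now put $\lambda=0$. The finite set of roots of $\Pi_i(Y,0)$ contains $\phi_{\pp^{n+li}}(x)$ and is stable under $\phi_{\pp^{l(j-i)}}$. Hence $x$ is torsion.
\end{proof}

It remains to deal with inseparable points.

\begin{lemma}\label{L:insep}
There is a number $Q_1$, depending only on $\phi$ and $K$, with the following property. Let $x\in K^{\alg}$ have degree $d$ and inseparable degree $Q_0\ge Q_1$ over $K$, and assume $d\,\hhat(x)<1$. Then $[K(\phi_\pp(x)):K]\le d/\deg\phi_\pp$.
\end{lemma}

\begin{proof}
Let $P\in K[Y^{Q_0}]$ be the minimal polynomial of $x$. Fix a nonzero derivation $\partial$ of $K$ and apply it to the coefficients. If $Q_0>1$, then $\partial P\ne0$, since $P$ is not a $p$-th power. As $P$ is monic and irreducible, $\partial P$ is prime to $P$.

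Fix a nonzero vanishing point $\xi$, with $\log|\xi|_{v_1}=-\delta_{v_1}-c$ for some $c>0$ in some embedding into $\C_{v_1}$. We show that, if $Q_0$ is large in terms of $\xi$, the polynomial
$$S(Y)=P(Y+\xi)\,(\partial P)(Y)-P(Y)\,(\partial P)(Y+\xi)$$
is zero. To do so we bound $m_v(S)$ for each $v$ and each $K$-embedding $K(\xi)\subset\C_v$.

Let $\Sigma$ be the finite set consisting of $v_1$, the places with $\delta_v>0$, and the places whose valuation ring is not preserved by $\partial$. For $v\notin\Sigma$ the integer $m_v(P)$ is $0$, by \eqref{E:height}. So $P$, $\partial P$ and $\xi$ are integral at $v$, and $m_v(S)\le0$.

Let $v\in\Sigma$ and $K_v=\F_v((\pi))$. Let $\iota$ be the substitution $\pi\mapsto\pi(1+\nu)$, where $\nu$ is an indeterminate. Extend the absolute value of $\C_v$ by a Gauss norm with $|\nu|<1$ so small that Lemma \ref{L:local}(c) applies to $\iota(f)$. Then $\iota$ is an isometry, and $\iota(f)$ has the same function $G$ as $f$. Hence $m_v(\iota P)=m_v(P)$.

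The coefficient of $\nu^0$ in $\iota P$ is $P$, and the coefficient of $\nu$ is a fixed nonzero multiple of $\partial P$. So there is $C_v\ge0$, independent of $P$, such that
$$|P(z)|\le|(\iota P)(z)|,\qquad|(\partial P)(z)|\le e^{C_v}|(\iota P)(z)|\qquad(z\in\C_v).$$
Translation by $\xi$ does not change $m_v$, because $G_v(\xi)=0$. Thus Lemma \ref{L:mahler} gives
$$m_v(\partial P)\le m_v(P)+C_v,\qquad m_v(S)\le2m_v(P)+C_v .$$

For the chosen embedding at $v_1$ we can do better. If $U$ is a polynomial in $Y^{Q_0}$ with no root in $z+\D_{v_1}$, then $|U(z+\xi)-U(z)|\le e^{-cQ_0}|U(z)|$. By Lemma \ref{L:mahler}, this applies to $P$ and $\partial P$ at the points over which we average. At those points $|S(z)|\le e^{-cQ_0}|P(z)(\partial P)(z)|$, and so
$$m_{v_1}(S)\le2m_{v_1}(P)+C_{v_1}-cQ_0 .$$

If $S\ne0$, the sum of $m_v(S)$ over all places and embeddings is non-negative, by the product formula. This gives $cQ_0\le[K(\xi):K](2+\sum_{v\in\Sigma}C_v)$. For larger $Q_0$ we therefore have $S=0$. Then $P$ divides $P(Y+\xi)$, so $P(Y+\xi)=P(Y)$.

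By Lemma \ref{L:isog}(b), finitely many vanishing points generate a group containing $\phi[\pp]$. Take $Q_1$ large enough for all of them, and at least $\deg\phi_\pp$. Then the set of roots of $P$ is a union of cosets of $\phi[\pp]$, and their multiplicity $Q_0$ is divisible by the inseparable degree of $\phi_\pp$. Hence $P=P_1\circ\phi_\pp$ for a polynomial $P_1$, which necessarily has coefficients in $K$. The point $\phi_\pp(x)$ is a root of $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $x$ be non-torsion. We may assume that $[K(x):K]\,\hhat(x)<1$. As long as the inseparable degree of $x$ is at least $Q_1$, we replace $x$ by $\phi_\pp(x)$. By Lemma \ref{L:insep}, this lowers the degree and does not increase $[K(x):K]\,\hhat(x)$. So we may assume that the inseparable degree is less than $Q_1$.

Fix $k$ with $q^k\ge Q_1$. The point $\phi_{\pp^k}(x)$ lies in $K(x^{q^k})$, so it is separable over $K$. It is not torsion, so by Lemma \ref{L:torsion} it does not satisfy the inequality in \eqref{E:small}. Hence
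$$[K(x):K]\,\hhat(x)\ge\frac1{M\deg\phi_{\pp^{n+k}}} .$$
The right side depends only on $\phi$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:density}]
Choose the $g_i$ independently and uniformly. The event $g_{r-1}g_r=0$ has exponentially small probability, and we discard it. Let $o_v(g_i)$ be the multiplicity of $v$ in the effective divisor $(g_i)+n(q^i-1)\mathfrak d$. By Riemann--Roch there is a constant $C$, independent of $n$, $v$ and $k$, such that the probability that $g_i\ne0$ and $o_v(g_i)\ge k$ is at most $Cq^{-k\deg(v)}$.

Call $v$ exceptional if $o_v(g_r)\ge2$, or if $o_v(g_r)=1$ and $o_v(g_{r-1})\ge1$. Let $X$ be the sum of $\deg(v)o_v(g_r)$ over the exceptional places. Its expected value is at most
$$\sum_v\deg(v)\Bigl(C^2q^{-2\deg(v)}+C\sum_{k\ge2}kq^{-k\deg(v)}\Bigr).$$
This is finite, because $K$ has $O(q^j)$ places of degree $j$.

For every $v$ we have $(q^r-1)\delta_v\le\deg(v)o_v(g_r)$. If $o_v(g_r)>0$ and $v$ is not exceptional, then equality holds and $v$ is simple. Also $\sum_v\deg(v)o_v(g_r)=n(q^r-1)\deg\mathfrak d$. So \eqref{E:hyp} holds whenever $(q^r+1)X<n(q^r-1)\deg\mathfrak d$. By Markov's inequality this fails with probability $O(1/n)$, and Theorem \ref{T:main} finishes the proof.
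\end{proof}

\begin{example}\label{E:example}
Let $K=\F_q(b)$ and $r\ge3$. Let $g\in\F_q[b]$ be squarefree of degree $(q^r-1)/(q-1)$, and put
$$\phi_t=b\tau+\tau^{r-1}+g\tau^r .$$
The zeros of $g$ are simple places, and $\delta_v=0$ at all other places. So Conjecture \ref{C:Lehmer} holds for $\phi$.

No place is potentially supersingular. Indeed, the coefficient of $\tau^{r-1}$ survives in the reduction at every finite place, and the coefficient of $\tau$ survives in the good model at infinity.
\end{example}

\begin{remark}
Hypothesis \eqref{E:hyp} was used twice. It gave $\End(\phi)=A$ for Lemma \ref{L:isog}. More importantly, it gave $\gamma>0$, which makes the number of conditions in Lemma \ref{L:aux} independent of $Q$. We do not know how to replace this positivity for a module whose bad places are mostly not simple.
\end{remark}

\end{document}
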